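\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Smax}{\Sigma_{max}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}
\setlength{\parskip}{.2cm}
\title{A Short Proof of the Poisson Relation for the Basic Laplacian of a Riemannian Foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sandoval located the singularities of the basic wave trace of a Riemannian foliation at the lengths of relatively closed geodesic arcs, and expanded the trace at the regular lengths. We prove the first result without examining the kernel of the basic projector. We use only that the projector commutes with the wave group and with basic functions, and that its range is annihilated by vector fields tangent to the leaf closures. The same argument reduces the trace formula to one stationary phase integral on a local transversal, even when the geodesics cross the singular strata. An example shows that the original definition of a relatively closed arc has to be amended on the singular strata by taking a closure.
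\end{abstract}

\section{Introduction}

Let $\F$ be a Riemannian foliation of a closed connected $n$-manifold $M$, and fix a bundle-like metric whose mean curvature form $\kappa$ is basic. A function is called basic if it is constant on each leaf. The Laplacian $\Delta$ preserves the basic functions, and its restriction to them is the basic Laplacian $\Delta_B$. If $\mu_1^2\le\mu_2^2\le\cdots$ are the eigenvalues of $\Delta_B$, with $\mu_j\geq 0$, the basic wave trace is the distribution
\[
\theta(t)=\sum_j e^{-it\mu_j}=\Tr\bigl(PU(t)\bigr),\qquad U(t)=e^{-it\sqrt\Delta},
\]
where $P$ is the orthogonal projection onto the basic functions.

For the foliation by points, the singularities of $\theta$ were described by Chazarain \cite{Ch} and by Duistermaat and Guillemin \cite{DG}. The general case was taken up by Sandoval \cite{S1}. Theorem 3.1 of that paper is a Poisson relation: $\theta$ can be singular only at the lengths of geodesic arcs that are orthogonal to the leaf closures and close up modulo holonomy. Theorem 3.2 and Corollary 3.3 expand $\theta$ at such a length when the arcs stay in the regular stratum. The proofs determine the wave front set of the kernel of $P$, stratum by stratum, and compose it with that of $U(t)$. The difficulty is that the leaf closures vary in dimension, so that $P$ is not a Fourier integral operator.

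Sandoval's later papers \cite{S3,S4,S5} treat further periods and group actions by stratifying the set of covectors conormal to the leaf closures. Related trace formulas are due to Guillemin and Uribe \cite{GU} and to Kordyukov \cite{Kor}. For the quotient by a compact group, $P$ is an integral over the group, and this gives a short proof of the Poisson relation; see \cite[\S2]{GUW} for locally free actions. A foliation can be brought to the setting of group actions through its transverse frame bundle and basic manifold \cite{Ri}. One must then build a suitable metric on the basic manifold and carry the geodesics back to $M$.

The purpose of this paper is to show that the Poisson relation requires no description of the kernel of $P$. For a pseudodifferential operator $B$, put $\theta_B(t)=\Tr(PU(t)B)$. Three observations suffice.
\begin{enumerate}
\item Since $P$ commutes with $U(s)$, we may slide $B$ along the geodesic flow without changing $\theta_B$.
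\item Since vector fields tangent to the leaf closures annihilate the range of $P$, only covectors conormal to the leaf closures contribute.
\item Since $P$ commutes with basic cutoff functions, a covector contributes at time $T$ only if its geodesic is back on the same leaf closure at time $T$.
\end{enumerate}
By the first observation, the third holds at every point of the geodesic. So the geodesic is periodic in the space of leaf closures, and uniqueness of short minimizing segments turns this into the holonomy condition. The complete proof consists of Lemma \ref{l:geo} and Section \ref{s:poisson}. It treats all strata at once and uses no frame bundle and no composition of canonical relations. For the trace formula we need to know $P$ only near a regular leaf closure, where it is an average over fibres.

Proving the classical Poisson relation by a microlocal partition of unity and cyclicity of the trace is a known method; see Wunsch \cite{Wu}. Lemma \ref{l:geo} is an elementary relative of the results on projections of horizontal geodesics in \cite{AT,LT}, and our stationary phase computation follows the pattern of \cite{DG}. What we add is the use of basic cutoffs, moved along the flow, in place of the kernel of $P$. As in \cite{S1}, we take the structure of the leaf closures from Molino \cite{Mo} and the identity $P\Delta=\Delta P$ from Park and Richardson \cite{PR}. No result of \cite{S1} is used.

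The statements in \cite{S1} need some amendment. Over the singular strata, a holonomy orbit must be replaced by its closure. This does not change the set of periods when the singular leaves are closed, but in general the Poisson relation is false without it (Section \ref{s:counter}). In the trace formula we correct the exponents and use the cleanness condition that the proof in \cite{S1} requires (Remarks \ref{r:clean} and \ref{r:exp}). We give no expansion for geodesics confined to the singular strata, and we do not address Corollary 3.4 of \cite{S1}.

Section 2 contains the background and the geometric lemma. The theorems are stated in Section 3 and proved in Section 4. Section 5 gives examples.

\section{The Setting and Basic Results}

\subsection{Leaf Closures and Holonomy}

We write $L_x$ for the leaf through $x$ and $\overline L_x$ for its closure. The following facts are standard \cite[Chapters 3, 5 and 6]{Mo}.

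\begin{itemize}
\item[(F1)] The leaf closures are compact embedded submanifolds and form a singular Riemannian foliation $\overline\F$. That is, every vector tangent to a leaf closure extends to a smooth vector field tangent to all leaf closures, and a geodesic orthogonal to one leaf closure is orthogonal to all that it meets.
\item[(F2)] The leaf closures of maximal dimension $\ell$ fill an open set $\Smax$, the regular stratum. There $\overline\F$ is a Riemannian foliation with compact leaves and finite holonomy, and the metric is bundle-like for it.
\end{itemize}
As in \cite{S1}, we exclude dense leaves, so $r=n-\ell\ge1$.

Let $\pi:S^*M\to M$ be the unit cosphere bundle. Let $\Phi^t$ be the Hamiltonian flow of $|\xi|$, and put $\gamma_\xi(t)=\pi\Phi^t\xi$. Let $\N\subset S^*M$ be the set of unit covectors that annihilate the tangent space of the leaf closure through their base point. By (F1), $\N$ is closed and invariant under $\Phi^t$.

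For a unit covector $\xi$ conormal to $\F$, let $\LL_\xi$ be its orbit under the linear holonomy of $\F$. These orbits are the leaves of a lifted foliation. The orbit $\LL_\xi$ projects onto $L_{\pi\xi}$, so by compactness its closure $\overline\LL_\xi$ projects onto $\overline L_{\pi\xi}$. Locally $\F$ is given by a Riemannian submersion, and horizontal geodesics project to geodesics of the base. Hence the flow takes lifted plaques to lifted plaques, and
\begin{equation}\label{e:flow}
\Phi^s\LL_\xi=\LL_{\Phi^s\xi},\qquad \Phi^s\overline\LL_\xi=\overline\LL_{\Phi^s\xi}.
\end{equation}
For $\xi\in\N$ over $\Smax$, let $\LL^{max}_\xi$ be the orbit of $\xi$ under the holonomy of $\overline\F$. It projects onto $\overline L_{\pi\xi}$, and for the same reason $\Phi^s\LL^{max}_\xi=\LL^{max}_{\Phi^s\xi}$ for small $s$.

Applying \eqref{e:flow} to a shortest geodesic from a leaf closure $\overline L$ to a given point shows that $\operatorname{dist}(\cdot,\overline L)$ is constant on leaves. Composing this distance with a bump function gives:
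\begin{itemize}
\item[(F3)] For distinct leaf closures $\overline L$ and $\overline L'$, there is a smooth basic function equal to $1$ near $\overline L$ and to $0$ near $\overline L'$.
\end{itemize}

\subsection{Relatively Closed Geodesics}

\begin{defn}\label{d:closed}
A covector $\xi\in\N$ is \emph{relatively closed with period $T$} if $\Phi^T\xi\in\overline\LL_\xi$. We denote the set of these covectors by $Z_T$, and call $T$ a \emph{sojourn time} if $Z_T\neq\emptyset$.
\end{defn}

The corresponding arc of $\gamma_\xi$ has length $|T|$ and is orthogonal to the leaf closures. By \eqref{e:flow}, $Z_T$ is invariant under the flow. The next lemma shows that the condition can be read in the space of leaf closures.

\begin{lem}\label{l:geo}
For $\xi,\eta\in\N$ the following are equivalent:
\begin{itemize}
\item[(a)] $\eta\in\overline\LL_\xi$;
\item[(b)] $\gamma_\eta(s)$ and $\gamma_\xi(s)$ lie on the same leaf closure for all $s\in\R$;
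\item[(c)] they do so for all small $s\ge0$.
\end{itemize}
If $\pi\xi\in\Smax$, these are also equivalent to $\eta\in\LL^{max}_\xi$. If $\gamma_\xi$ meets only closed leaves, they are equivalent to $\eta\in\LL_\xi$.
\end{lem}

\begin{proof}
By \eqref{e:flow}, (a) implies (b), and (b) implies (c). Let $\mathcal K$ be $\overline\LL_\xi$ or, in the two special cases, $\LL^{max}_\xi$ or $\LL_\xi$. In each case
\[
\pi\Phi^s\mathcal K=\overline L_{\gamma_\xi(s)}\qquad\text{for small } s\ge0 .
\]
So $\eta\in\mathcal K$ implies (c). Conversely, assume (c), and take a small $\varepsilon>0$ below the normal injectivity radius of $\overline L=\overline L_{\pi\xi}$. There is $\zeta\in\mathcal K$ with $\gamma_\zeta(\varepsilon)=\gamma_\eta(\varepsilon)$. Both geodesics reach this point from $\overline L$ in length $\varepsilon$. Since $\gamma_\eta$ is normal to $\overline L$, it is the unique shortest path from $\overline L$ to the point. Hence $\eta=\zeta\in\mathcal K$.
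\end{proof}

By (b) and (F3), the set $\{(T,\xi):\xi\in Z_T\}$ is closed.

\begin{rem}\label{r:def}
Definition 3 of \cite{S1} requires $\Phi^T\xi\in\LL^{max}_\xi$ over $\Smax$, and $\Phi^T\xi\in\LL_\xi$ elsewhere. By the lemma, this agrees with Definition \ref{d:closed} over $\Smax$, and also along geodesics that meet only closed leaves. Since $\xi$ can be moved along its geodesic, the two definitions give the same sojourn times whenever the leaves outside $\Smax$ are closed. This covers foliations with regular closure and all the examples in \cite{S1}. Holonomy along the singular leaf closures appears in Sandoval's later work; see \cite[\S3.2]{S4}.
\end{rem}

\subsection{The Localized Basic Wave Trace}

Because $\kappa$ is basic, $P$ commutes with $\Delta$ \cite{PR}. So the range of $P$ has an orthonormal basis of smooth basic functions $e_j$ with $\Delta e_j=\mu_j^2e_j$. Multiplication by a real smooth basic function is self-adjoint and preserves the range of $P$, so it too commutes with $P$.

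Below, $B$ is a classical pseudodifferential operator of order $0$, with principal symbol $\sigma_B$ and microsupport $\WF(B)\subset S^*M$. We put
\begin{equation}\label{e:thetaB}
\theta_B(t)=\Tr\bigl(PU(t)B\bigr)=\sum_je^{-it\mu_j}\langle Be_j,e_j\rangle .
\end{equation}
The trace is taken after integration against a test function of $t$. This makes the operator trace class and justifies cyclic permutations. If $B$ is smoothing, the coefficients in \eqref{e:thetaB} decrease rapidly, and $\theta_B$ is smooth.

Besides microlocal partitions of unity and elliptic parametrices, we use two standard facts about the wave group of a closed manifold \cite{DG,Ho}.
\begin{itemize}
\item[(A1)] (Egorov's theorem.) The operator $U(s)BU(-s)$ is classical of order $0$, with microsupport $\Phi^s\WF(B)$ and principal symbol $\sigma_B\circ\Phi^{-s}$.
\item[(A2)] (Propagation of singularities.) If $\varphi\in C^\infty(M)$ vanishes near $\pi\Phi^T\WF(B)$, then the kernel of $\varphi U(t)B$ is smooth in all variables for $t$ near $T$.
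\end{itemize}

\subsection{Return Maps and Clean Periods}\label{s:return}

This subsection is needed only for the trace formula. By (F2) and Reeb stability, a leaf closure $\overline L\subset\Smax$ has a saturated neighbourhood $(\widetilde L\times V)/\Gamma$. Here $V$ is an $r$-dimensional ball with a Riemannian metric, $\widetilde L$ is the holonomy cover of $\overline L$, and the finite holonomy group $\Gamma$ acts on $V$ effectively, by isometries fixing the centre. The leaf closures are the images of the sets $\widetilde L\times\{y\}$, and $\widetilde L\times V\to V$ is a Riemannian submersion for the lifted metric. Let $v(y)$ be the volume of $\widetilde L\times\{y\}$, and let $H$ be the norm function on $T^*V$.

Let $\xi\in Z_T$ lie over $\overline L$. Choose small foliation charts $O_0\ni\pi\xi$ and $O_1\ni\pi\Phi^T\xi$ for $\overline\F$. Lifting them to $\widetilde L\times V$ and projecting gives submersions $f_0:O_0\to V$ and $f_g:O_1\to V$, one $f_g$ for each of the $|\Gamma|$ lifts of $O_1$. The indices $g$ correspond to the holonomy classes of paths in $\overline L$ from $\pi\Phi^T\xi$ to $\pi\xi$. Write $\xi=f_0^*\zeta_0$ with $\zeta_0\in T^*V$.

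Over $\Smax$ we have $\LL^{max}_\eta=\overline\LL_\eta$ by Lemma \ref{l:geo}. So by \eqref{e:flow}, for $t$ near $T$ the flow descends to \emph{return maps} $R^t_g$, defined on a conic neighbourhood of $\zeta_0$ by
\[
\Phi^t(f_0^*\zeta)=f_g^*(R_g^t\zeta).
\]
This is so even if the geodesic leaves $\Smax$ between the times $0$ and $T$. The canonical one-form on the conormal bundle of $\overline\F$ is pulled back from $T^*V$. Hence each $R^t_g$ is a homogeneous canonical transformation. It preserves $H$, and $t\mapsto R^t_g\zeta$ is an orbit of the Hamiltonian flow of $H$.

\begin{defn}\label{d:clean}
A sojourn time $T$ is \emph{clean} if, for all $\xi\in Z_T$ over $\Smax$ and all $g$, the set $\Fix R_g^T$ is a submanifold with tangent spaces $\ker(dR_g^T-I)$.
\end{defn}

Let $Y_T$ be the set of pairs $(\xi,h)$, where $\xi\in Z_T$ lies over $\Smax$ and $h$ is a holonomy class of $\overline\F$ carrying $\Phi^T\xi$ to $\xi$. Locally $Y_T$ is the disjoint union over $g$ of the preimages of $\Fix R^T_g\cap\{H=1\}$, with plaques as fibres. So if $T$ is clean, $Y_T$ is a manifold. It maps onto the part of $Z_T$ over $\Smax$, properly and with finite fibres.

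\begin{rem}\label{r:clean}
Definition 4 of \cite{S1} asks that $Z_T$ be a manifold whose tangent bundle is preserved by $d\Phi^T$. As printed, the second requirement follows from the first. The proof there uses a clean fibre product, which is Bott's condition as in Definition \ref{d:clean}.

One might instead ask that the cone over $Z_T$ be a manifold, with image $Z\subset T^*V$, and that $TZ=\ker(dR^T_g-I)$ at each fixed point of each $R^T_g$. This implies our condition. Indeed, if $R^T_g$ and $R^T_{g'}$ both fix $\zeta_0$, they differ by an element of $\Gamma$ that preserves $Z$ and fixes $T_{\zeta_0}Z$ pointwise. Having finite order, this element fixes $Z$ near $\zeta_0$. So all the fixed sets through $\zeta_0$ coincide with $Z$ near that point. In this case $Y_T\to Z_T$ is a finite covering over $\Smax$, and the integrals below can be written over $Z_T$.
\end{rem}

\section{Main Results}

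The first theorem is Theorem 3.1 of \cite{S1}, with the convention discussed in Remark \ref{r:def}.

\begin{thm}\label{t:poisson}
The basic wave trace satisfies
\[
\WF(\theta)\subset\{(T,\tau):\ \tau<0,\ T\text{ is a sojourn time}\}.
\]
\end{thm}

In the trace formula, the geodesics need only meet the regular stratum.

\begin{thm}\label{t:trace}
Let $T$ be a clean sojourn time such that $\gamma_\xi$ meets $\Smax$ for every $\xi\in Z_T$. Then $T$ is isolated among the sojourn times. Near $T$, and modulo $C^\infty$, $\theta$ is a finite sum over components $Y$ of $Y_T$ of distributions
\[
\nu_Y(t)=\int_0^\infty e^{-i\lambda(t-T)}a_Y(\lambda)\,d\lambda,\qquad
a_Y(\lambda)\sim e^{i\pi m_Y/4}\sum_{j\ge0}\lambda^{s_Y-1-j}\int_Yd\mu_{Y,j}.
\]
Here $s_Y=(\dim Y-\ell+1)/2$, the integer $m_Y$ is the Maslov index of $Y$, and the $d\mu_{Y,j}$ are smooth compactly supported densities. The density $d\mu_{Y,0}$ is nonnegative, and it is positive everywhere if $Z_T$ lies over $\Smax$.
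\end{thm}

Thus $\nu_Y$ is a Lagrangian distribution of order $(\dim Y-\ell)/2-1/4$ associated with the ray $\{(T,\tau):\tau<0\}$. Modulo $C^\infty$, its $j$th term is a constant multiple of
\[
(t-T-i0)^{\,j-s_Y},
\]
with an extra factor $\log(t-T-i0)$ when $j-s_Y$ is a nonnegative integer.

Call a sojourn time \emph{regular} if $Z_T$ lies over $\Smax$. The following corollary corresponds to Theorem 3.2 and Corollary 3.3 of \cite{S1}.

\begin{cor}\label{c:partial}
Suppose that the regular sojourn times are clean. Let $\chi\in C^\infty(\R)$ equal $1$ near them and $0$ near all other sojourn times. Then the regular sojourn times form a closed discrete set, and modulo $C^\infty$
\[
\chi\theta=\sum_{T\text{ regular}}\ \sum_{Y\subset Y_T}\nu_Y ,
\]
where each $\nu_Y$ is cut off near its sojourn time. If $\F$ has regular closure, that is, if $\Smax=M$, one may take $\chi=1$.
\end{cor}

\begin{rem}\label{r:exp}
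With $e_T=\dim Y$, our exponent is $-(e_T+1)/2+\ell/2+j$. The exponent printed in \cite{S1} is $-(e_T-1)/2+\ell/2-j$, and the sign of $i0$ is opposite. Section \ref{s:circle} confirms the form given here. We keep the components separate because their dimensions and Maslov indices may differ.
\end{rem}

\section{Proof of the Main Results}

\subsection{The Poisson Relation}\label{s:poisson}

Fix $T$. Call $\xi\in S^*M$ \emph{negligible} if it has a neighbourhood $W$ such that $\theta_B$ is smooth near $T$ whenever $\WF(B)\subset W$.

\begin{prop}\label{p:neg}
Every $\xi\in S^*M\setminus Z_T$ is negligible.
\end{prop}

\begin{proof}
(1) \emph{The set of negligible covectors is invariant under the flow.} Since $U(s)e_j=e^{-is\mu_j}e_j$, formula \eqref{e:thetaB} gives
\begin{equation}\label{e:slide}
\theta_{U(s)BU(-s)}=\theta_B .
\end{equation}
Now apply (A1).

(2) \emph{If $\xi\notin\N$, then $\xi$ is negligible.} By (F1) there is a vector field $X$ tangent to the leaf closures with $\xi(X)\ne0$. It is elliptic at $\xi$. So if $\WF(B)$ is close to $\xi$, we can write $B=B'X+Q$ with $Q$ smoothing. As $Xe_j=0$, we get $\theta_B=\theta_Q$, which is smooth.

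(3) \emph{If $\gamma_\xi(0)$ and $\gamma_\xi(T)$ lie on different leaf closures, then $\xi$ is negligible.} By (F3) there is a smooth basic $\varphi$ equal to $1$ near $\gamma_\xi(0)$ and to $0$ near $\gamma_\xi(T)$. If $\WF(B)$ is close to $\xi$, then $B-B\varphi$ is smoothing. Since $\varphi$ commutes with $P$, we have, modulo $C^\infty$,
\[
\theta_B(t)\equiv\Tr\bigl(PU(t)B\varphi\bigr)=\Tr\bigl(\varphi PU(t)B\bigr)=\Tr\bigl(P\,\varphi U(t)B\bigr).
\]
By (A2), the last expression is smooth near $T$.

Suppose now that $\xi$ is not negligible. By (2), $\xi\in\N$. By (1) and (3), $\gamma_\xi(s)$ and $\gamma_\xi(s+T)$ lie on the same leaf closure for every $s$. Lemma \ref{l:geo}, with $\eta=\Phi^T\xi$, gives $\xi\in Z_T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:poisson}]
If $Z_T=\emptyset$, every covector is negligible. A sufficiently fine finite microlocal partition of unity $I=\sum B_i$ then shows that $\theta=\sum\theta_{B_i}$ is smooth near $T$. Finally, for $\rho\in C_c^\infty(\R)$ the function $\widehat{\rho\theta}(\tau)=\sum_j\hat\rho(\tau+\mu_j)$ decreases rapidly as $\tau\to+\infty$. Hence $\tau<0$ on $\WF(\theta)$.
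\end{proof}

\subsection{The Trace Formula}

We need two more standard tools.
\begin{itemize}
\item[(A3)] Let $E$ be a classical Fourier integral operator from $V$ to $M$ with canonical relation $\mathcal C$. Then $U(t)E$ is a classical Fourier integral operator from $V$ to $\R\times M$, of order lower by $1/4$, with canonical relation
\[
\{(t,-|\xi|,\Phi^t\xi;\zeta):(\xi;\zeta)\in\mathcal C\}.
\]
Its principal symbol is that of $E$, transported by the flow as a half-density with values in the Maslov bundle. Microlocally it can be written with any nondegenerate phase function for this relation. A change of phase function multiplies the leading amplitude by a positive function and an eighth root of unity. See \cite[\S1]{DG} and \cite[\S\S25.1, 25.2, 29.1]{Ho}.
\item[(A4)] Let a real function $\Psi$ be critical and equal to $T$ on a submanifold $C$ of codimension $c$. Suppose that its Hessian there has kernel $TC$ and signature $\sigma$. Then $\Psi$ has no other critical points near $C$, and for $a$ compactly supported near $C$,
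\[
\int e^{i\lambda\Psi}a\sim e^{i\lambda T+i\pi\sigma/4}\sum_{j\ge0}\lambda^{-c/2-j}\int_CD_ja\qquad(\lambda\to+\infty).
\]
The $D_j$ are density-valued differential operators, and $D_0$ is multiplication by a positive density. See \cite[\S7.7]{Ho}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{t:trace}]
Fix $\xi\in Z_T$ over $\Smax$, and use the notation of Section \ref{s:return}. We first expand $\theta_B$ near $T$ when $\WF(B)$ lies in a small neighbourhood $W_\xi$ of $\xi$. We may assume that the kernel of $B$ is compactly supported in $O_0\times O_0$.

\emph{Step 1: Passing to the transversal.} By the coarea formula for the Riemannian submersion $\widetilde L\times V\to V$, the projector $P$ acts on functions supported near $\overline L$ by averaging their lifts over the fibres. So for $w\in C_c^\infty(O_1)$,
\[
Pw=\sum_gf_0^*I_gw\quad\text{on }O_0,\qquad\text{where}\quad I_gw(y)=\frac1{v(y)}\int_{f_g^{-1}(y)}w\,d\mathrm{vol}.
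\]
Let $\psi\in C^\infty_c(O_1)$ equal $1$ near $\pi\Phi^T\xi$. By (A2) we may replace $U(t)B$ by $\psi U(t)B$. Cyclicity then gives, near $T$ and modulo $C^\infty$,
\begin{equation}\label{e:sectors}
\theta_B(t)\equiv\sum_g\Tr\bigl(I_g\,\psi U(t)Bf_0^*\bigr).
\end{equation}
The operators on the right act on $V$. We treat one term and drop the index $g$.

\emph{Step 2: A phase function.} Choose coordinates $y$ near the centre of $V$, with dual coordinates $\eta$, such that the plane $\{d\eta=0\}$ at $\zeta_0$ is transverse to the preimage of the vertical plane under $dR^T$. This is possible because $\zeta_0\neq0$: adding quadratic terms to $y$ moves $\{d\eta=0\}$ through all Lagrangian planes transverse to the vertical.

Write $R^t(y,\eta)=(y',\eta')$. By transversality we can use $(t,y',\eta)$ as coordinates in place of $(t,y,\eta)$. Put $S(t,y',\eta)=y\cdot\eta$, which is homogeneous of degree one in $\eta$. From $\eta'\cdot dy'-H\,dt=\eta\cdot dy$ we obtain
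\begin{equation}\label{e:gen}
R^t(\partial_\eta S,\eta)=(y',\partial_{y'}S),\qquad\partial_tS=-H(\partial_\eta S,\eta).
\end{equation}

In product coordinates on $O_0$, the operator $Bf_0^*$ has kernel
\[
(2\pi)^{-r}\int e^{i(f_0(x)-y)\cdot\eta}\,b(x,\eta)\,d\eta,
\]
where $b$ is the full symbol of $B$ restricted to the conormal bundle of the plaques. By \eqref{e:gen}, the canonical relation of $U(t)Bf_0^*$ is parametrized by the nondegenerate phase $S(t,f(x),\eta)-y\cdot\eta$. So by (A3), modulo a smooth kernel, $\psi U(t)Bf_0^*$ has kernel
\[
(2\pi)^{-r}\int e^{i(S(t,f(x),\eta)-y\cdot\eta)}\,a(t,x,\eta)\,d\eta .
\]
The amplitude $a$ is classical of order $0$. Its leading term is the value of $\sigma_B$ at the initial covector, times a positive function, times a Maslov factor $e^{i\pi k/4}$.

The phase is constant on the fibres of $f$. Therefore $I$ merely replaces $a$ by the symbol $A(t,y',\eta)=I\bigl(a(t,\cdot,\eta)\bigr)(y')$, and the trace is the integral over $y'=y$. Let $\rho\in C_c^\infty(\R)$ have small support and equal $1$ near $T$. After rescaling $\eta$, our term contributes to $\int\rho(t)e^{i\lambda t}\theta_B(t)\,dt$ the quantity
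\begin{equation}\label{e:int}
\Bigl(\frac\lambda{2\pi}\Bigr)^r\iiint e^{i\lambda\Psi}\rho(t)A(t,y,\lambda\eta)\,dt\,dy\,d\eta+O(\lambda^{-\infty}),
\end{equation}
where $\Psi=t+S(t,y,\eta)-y\cdot\eta$.

\emph{Step 3: Stationary phase.} Since $\partial_t\Psi=1-H(\partial_\eta S,\eta)$, integration by parts in $t$ confines $\eta$ to a compact set away from $0$. By \eqref{e:gen}, the critical points of $\Psi$ are given by
\[
R^t(y,\eta)=(y,\eta),\qquad H(y,\eta)=1 .
\]
If $R^T\zeta_0\ne\zeta_0$, then \eqref{e:int} is $O(\lambda^{-\infty})$ once $W_\xi$ and the support of $\rho$ are small. Otherwise the critical set contains
\[
C=\{T\}\times\bigl(\Fix R^T\cap\{H=1\}\bigr).
\]
This is a manifold because $\Fix R^T$ is a conic manifold. Let $d$ be its dimension.

Euler's identity reads $\Psi-t=\eta\cdot\partial_\eta\Psi$, so $\Psi=T$ on $C$. Let $(\delta t,\delta\zeta)$ be in the kernel of the Hessian at a point of $C$. Differentiating Euler's identity in this direction gives $\delta t=0$. Differentiating \eqref{e:gen} then gives $dR^T\delta\zeta=\delta\zeta$ and $dH(\delta\zeta)=0$. As $T$ is clean, the kernel is $TC$.

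Thus (A4) applies with $c=2r+1-d$, and \eqref{e:int} has an expansion in the functions $e^{i\lambda T}\lambda^{(d-1)/2-j}$, $j\geq0$. The coefficients are integrals over $C$ of integrals over plaques. In other words, they are integrals of compactly supported densities over the corresponding piece of $Y_T$, which has dimension $d+\ell$. The leading density is $\sigma_B\,e^{i\pi(k+\sigma)/4}d\mu$ with $d\mu>0$.

Each term of \eqref{e:sectors} depends, modulo $C^\infty$, only on $B$ and on the holonomy class, and not on the coordinates. Since $\sigma_B$ is arbitrary, the densities $e^{i\pi(k+\sigma)/4}d\mu$ therefore patch together on $Y_T$. Hence $k+\sigma$ is constant modulo $8$ on each component $Y$. This constant is the Maslov index $m_Y$.

\emph{Step 4: Summation.} By hypothesis, every point of $Z_T$ lies in a set $\Phi^{-s}W_\xi$, and we take $s=0$ if $Z_T$ lies over $\Smax$. Every other point of $S^*M$ has a neighbourhood as in Proposition \ref{p:neg} that misses $Z_T$. Choose a finite partition $I=\sum B_i$ subordinate to this cover, with $\sigma_{B_i}\geq0$. By \eqref{e:slide}, each $\theta_{B_i}$ is either smooth near $T$ or of the kind just expanded.

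Adding the expansions gives that of $\widehat{\rho\theta}(-\lambda)$ as $\lambda\to+\infty$. This function decreases rapidly as $\lambda\to-\infty$, so Fourier inversion gives the stated formula. The density $d\mu_{Y,0}$ is a nonnegative multiple of $d\mu$. If $Z_T$ lies over $\Smax$, the multiple is $(2\pi)^{-1}\sum\sigma_{B_i}=(2\pi)^{-1}$.

Finally, suppose that $\xi_i\in Z_{T_i}$ and $T_i\to T$. A subsequence converges to some $\xi\in Z_T$, and after applying the flow we may assume that $\xi$ lies over $\Smax$. Along a further subsequence, the pairs $(T_i,\xi_i)$ give critical points of a single phase $\Psi$ that tend to $(T,\zeta_0)$. By (A4) these eventually lie on $C$, so $T_i=T$. Hence $T$ is isolated.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:partial}]
A limit of regular sojourn times is a sojourn time at which $\chi=1$, so it is regular. Theorem \ref{t:trace} shows that each of them is isolated and describes $\chi\theta$ near it. Elsewhere $\chi\theta$ is smooth by Theorem \ref{t:poisson}.
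\end{proof}

\section{Examples}

\subsection{A Product with a Circle}\label{s:circle}

Let $M=(\R/2\pi\Z)\times F$ have a product metric, where $F$ is closed and connected of dimension $\ell$, and foliate $M$ by the copies of $F$. Then
\[
\theta(t)=\sum_{k\in\Z}e^{-i|k|t}=-i\cot\frac{t-i0}2 .
\]
For $T\in2\pi\Z$, the set $Y_T$ consists of two copies of $M$, so $s_Y=1$. This agrees with the simple pole of $\theta$ at $T$. The leading exponent printed in \cite{S1} would be $0$.

\subsection{The Suspension of a Rotation of the Sphere}

Consider the suspension of an irrational rotation of the round $S^2$, as in \cite[\S5.2]{S1}. Here $\ell=2$, and the geodesics orthogonal to the leaf closures are the meridians. All of them cross the singular leaves at the poles, so no sojourn time is regular. Theorem \ref{t:trace} nevertheless applies at each $T\in2\pi\Z$. The return map is the identity, $\dim Y=3$, and $s_Y=1$. This agrees with the leading singularity of the zonal trace $\theta(t)=\sum_{k\ge0}e^{-it\sqrt{k(k+1)}}$.

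\subsection{An Isometric Flow with Non-Closed Singular Leaves}\label{s:counter}

We show that the closure in Definition \ref{d:closed} cannot be omitted. Let $S^3\subset\mathbb C^2$ be the unit sphere and $\mathbb T^2=\R^2/2\pi\Z^2$ the flat torus. Put $\omega=e^{2\pi i/3}$, $\alpha=(\sqrt2,\sqrt3)$ and $\beta=(2\pi/3,0)$. Let $M$ be the quotient of $S^3\times\mathbb T^2$ by the free isometric action of $\Z_3$ generated by
\[
(z_1,z_2,a)\mapsto(z_1,\omega z_2,a+\beta).
\]
Let $\F$ consist of the orbits of the flow $(e^{is}z_1,z_2,a+s\alpha)$. Its generator $X$ is a nowhere vanishing Killing field. So the metric is bundle-like, and $\kappa=-d\log|X|$ is basic. The foliation is also transversally orientable. The leaf closures are the orbits of $S^1\times\mathbb T^2$, and the singular stratum is $\{z_1=0\}$.

Let $T=2\pi/3$. A geodesic orthogonal to the leaf closures has $a$ constant and $z_1(s)=c\cos(s-s_0)$ with $c\in\mathbb C$. If it is relatively closed with period $T$, then by Lemma \ref{l:geo} the basic function $|z_1|^2$ is $T$-periodic along it. This forces $c=0$. The geodesic then runs in the singular stratum from $(0,z_2,a)$ to
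\[
(0,\omega^{\pm1}z_2,a)\sim(0,z_2,a\mp\beta).
\]
These two points lie on the same leaf closure. They lie on different leaves, since $\beta\notin\R\alpha+2\pi\Z^2$. So no arc of length $T$ is relatively closed in the literal sense of \cite[Definition 3]{S1}.

Nevertheless $\theta$ is singular at $T$. The basic functions are the functions on $S^3$ invariant under all rotations of $z_1$ and under $z_2\mapsto\omega z_2$. The invariant polynomials form a free module over $\mathbb C[|z_1|^2,|z_2|^2]$ with basis $1$, $z_2^{3j}$, $\bar z_2^{3j}$ for $j\ge1$. Multiplying their Hilbert series by $1-u^2$ counts the harmonic ones. Hence the multiplicities $n_k$ of the eigenvalues $k(k+2)$ satisfy
\[
G(u):=\sum_{k\ge0}n_ku^k=\frac{1+u^3}{(1-u^2)(1-u^3)},\qquad n_k=\frac k3+O(1).
\]
Since $\sqrt{k(k+2)}=k+1-\frac1{2(k+1)}+O(k^{-3})$, we have, locally uniformly in $t$,
\[
n_ke^{-it\sqrt{k(k+2)}}=e^{-it(k+1)}\Bigl(n_k+\frac{it}6+tb_k+t^2b_k'+O(k^{-2})\Bigr),
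\]
with constants $b_k,b_k'=O(1/k)$. Summing over $k$ gives, modulo $L^2_{loc}$,
\[
\theta(t)\equiv e^{-it}G\bigl(e^{-i(t-i0)}\bigr)+\frac{it}6\,\frac{e^{-it}}{1-e^{-i(t-i0)}} .
\]
At $t=2\pi/3$ the second term is smooth and the first has a simple pole. So $\theta$ is not even square integrable near $T$.

\end{document}
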